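# Fiber-preserving imbeddings and diffeomorphisms by convex interpolation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A compact submanifold $V$ of a smooth manifold $M$ determines a restriction map from the group $\mathrm{Diff}(M)$ to the space $\mathrm{Imb}(V,M)$ of imbeddings. R. Palais [P] and J. Cerf [C] showed that this map is locally trivial. J. Kalliongis and D. McCullough [KM] obtained the corresponding results for fibered manifolds, and we give a short proof of their theorems.

Let $p\colon E\to B$ be a smooth bundle with compact fiber. A subscript $f$ marks the *fiber-preserving* maps, which carry fibers onto fibers, and a subscript $v$ marks the *vertical* ones, which carry each fiber onto itself. A submanifold of $E$ is *vertical* if it is the preimage of a submanifold of $B$. For compact $B$, the main results of [KM] read as follows.

**Projection Theorem** (Theorem 4.1). *The map $\mathrm{Diff}_f(E)\to\mathrm{Diff}(B)$ induced by $p$ is locally trivial.*

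**Restriction Theorem** (Corollary 5.2). *For compact vertical submanifolds $W\subseteq V$, the maps $\mathrm{Imb}_f(V,E)\to\mathrm{Imb}_f(W,E)$ and $\mathrm{Imb}_v(V,E)\to\mathrm{Imb}_v(W,E)$ are locally trivial.*

We prove these, and the square of fibrations that combines them (Theorem 5.3), in the generality of [KM]. The base may be noncompact, base and fiber may have boundary, and submanifolds may have codimension zero. Supports and boundary values are controlled. We also prove the versions for singular fiberings, which include almost all Seifert fiberings of 3-manifolds.

The proof in [KM], developed further in [HKMR, Chapter 3], follows Palais in converting maps to vector fields and back. It uses complete metrics that are products near the boundary, tubular neighborhoods, parallel translation, horizontal lifts, and an "aligned" exponential map. None of these is needed here. We treat extension and lifting as one problem: given $j\colon W\to E$ near the inclusion and a compatible $q\colon E\to B$ near $p$, find $h\colon E\to E$ with
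$$h|_W=j,\qquad ph=q .$$
In a product chart a solution can be written down. All the conditions on the point $h(x)$, including the boundary conditions, are convex in every such chart. So local solutions can be merged by linear interpolation, one chart at a time.

The ingredients have precedents. We keep Palais' criterion for local triviality. E. Lima [L] shortened the proof of the unfibered theorem by using addition in Euclidean space in place of the exponential map. Interpolation in successive charts is the device by which N. Steenrod smooths cross-sections [St, §6.7]. The Projection Theorem is credited in [KM] essentially to W. Neumann and F. Raymond. For closed manifolds it also follows from the Stacey–Roberts lemma, whose proofs use connections and adapted exponential maps [AS, KS]; see [HR] for a related result. Closer to our method, C. Wockel [W] lifts diffeomorphisms to principal bundles by factoring them into pieces supported in charts. Our contribution is the joint formulation above and the observation that convexity solves it with all the required control.

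Section 2 contains three standard facts, and Section 3 the lifting lemma. The theorems are deduced in Sections 4 and 5, and Section 6 treats singular fiberings. We do not revisit the applications made in the last two sections of [KM].

Our conventions are those of [KM]. Maps are smooth, mapping spaces have the topology of $C^\infty$ convergence on compact sets, and a locally trivial map of such spaces may have empty fibers. The two *faces* of $E$ are $\partial_vE=p^{-1}(\partial B)$ and the union $\partial_hE$ of the boundaries of the fibers. A submanifold $A$ of $B$ is either properly imbedded and transverse to $\partial B$, or has codimension zero and a frontier of that kind. An element $j$ of $\mathrm{Imb}(A,B)$ has such a submanifold as its image, and satisfies $j^{-1}(\partial B)=A\cap\partial B$. For $W=p^{-1}(A)$, each $j\in\mathrm{Imb}_f(W,E)$ covers an element $\bar j$ of $\mathrm{Imb}(A,B)$.

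The elements of $\mathrm{Diff}^L(M\ \mathrm{rel}\ T)$ fix every point of $T$ and of $M-L$. The elements of $\mathrm{Imb}^L(V,M\ \mathrm{rel}\ T)$ have image in the interior of $L$, fix every point of $V\cap T$, and carry $V-T$ into $M-T$. A subset $S$ of $\partial B$ is *admissible* for $A$ if it is closed and is a neighborhood in $\partial B$ of $S\cap A$.

## 2. Preliminaries

Let a topological group $\mathcal G$ act on a space $X$. A *local $\mathcal G$ cross-section* at $x_0$ is a continuous map $\chi$ from a neighborhood $U$ of $x_0$ to $\mathcal G$ with $\chi(x)x_0=x$.

**Proposition 2.1** (Palais). *If $X$ has a local $\mathcal G$ cross-section at each point, then every equivariant map $\pi\colon Y\to X$ of $\mathcal G$-spaces is locally trivial.*

*Proof.* The map $(x,y)\mapsto\chi(x)y$ from $U\times\pi^{-1}(x_0)$ to $\pi^{-1}(U)$ has the continuous inverse $y\mapsto(\pi(y),\chi(\pi(y))^{-1}y)$. ∎

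We will only need to construct cross-sections at inclusion maps. For if $\chi$ is a cross-section at the inclusion of $j_0(V)$, then $j\mapsto\chi(jj_0^{-1})$ is one at $j_0$. Our hypotheses will pass from $V$ to $j_0(V)$, because $L$ is a neighborhood of $j_0(V)$ and $j_0(V)\cap T=V\cap T$. For a space of diffeomorphisms, the same formula lets us work at the identity.

**Lemma 2.2.** *Let $D$ be a product of copies of $[-1,1]$ and $[0,1]$. Let $W\subseteq D$ be defined either by setting some (possibly none) of the $[-1,1]$-coordinates equal to zero, or by requiring one of them to be nonnegative. There is a continuous linear extension operator $\varepsilon\colon C^\infty(W)\to C^\infty(D)$ such that, for each $[0,1]$-coordinate $r$, if $f$ vanishes on $W\cap\{r=0\}$ then $\varepsilon f$ vanishes on $\{r=0\}$.*

*Proof.* In the first case, make $\varepsilon f$ independent of the coordinates that define $W$.

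For $W=\{t\ge0\}$ we use Seeley's reflection. By [Se], there are real numbers $a_k$, $k\ge 0$, such that
$$\sum_k|a_k|2^{kn}<\infty\qquad\text{and}\qquad\sum_ka_k(-2^k)^n=1\qquad\text{for all }n\ge0 .$$
Fix a smooth function $\phi$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. For $t<0$ put
$$\varepsilon f(t,w)=\sum_ka_k\,\phi(-2^kt)\,f(-2^kt,w).$$
The first condition on the $a_k$ permits termwise differentiation and bounds $\varepsilon$ in each $C^n$-norm. The second makes all derivatives match at $t=0$. Neither construction changes $r$, so the last assertion holds. ∎

We apply $\varepsilon$ to vector-valued functions componentwise, and put $\varepsilon=0$ when $W$ is empty.

**Lemma 2.3.** *Let $Q\subseteq E$ be compact. Among the maps $h\colon E\to E$ that carry each face into itself and fix every point outside $Q$, those near enough to $1_E$ are diffeomorphisms.*

*Proof.* Such an $h$ has invertible differential and preserves the faces, so it is a local diffeomorphism. Let $Q'$ be a compact neighborhood of $Q$, and cover it by finitely many small convex charts. For $h$ near $1_E$, the mean value inequality makes $h$ injective on each chart, and points of $Q'$ with the same image must lie in a common chart. So $h$ is injective on $Q'$. Since we may assume $h(Q)\subseteq Q'$, it is injective on $E$. Finally, $h$ is proper, so its image is closed as well as open. As it carries each component into itself, it is onto. ∎

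## 3. The lifting lemma

In this section, as in Lemma 2.3, the fiber need not be compact.

A *product chart* at $x_0\in E$ is a coordinate system $(u,y)$ centered at $x_0$, obtained from a local trivialization, a chart $u$ on $B$, and a chart $y$ on the fiber. We take its domain $O$ to be a box. Each face through $x_0$ is the zero set of a coordinate ranging over $[0,2)$, and the other coordinates range over $(-2,2)$. Let $D\subset O$ be the compact box where all coordinates have absolute value at most $1$. By restricting and rescaling, we can make these boxes as small as we wish.

Call a closed subset $W$ of $E$ *straight* if each of its points has a product chart in which $W\cap D$ is as in Lemma 2.2. We need two examples. One is a vertical submanifold of $E$. The other is a submanifold of $B$, where $B$ is regarded as a bundle over a point, with horizontal face $\partial B$.

Fix a compact straight subset $W$, with inclusion $i$, and a compact subset $Q$ of $E$. Let $\mathcal P$ be the space of pairs of maps $j\colon W\to E$ and $q\colon E\to B$ such that
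$$pj=q|_W,\qquad j(W\cap\partial_hE)\subseteq\partial_hE,\qquad q(\partial_vE)\subseteq\partial B,\qquad q=p\ \text{ outside }Q .$$

**Lemma 3.1** (Lifting Lemma). *Let $L$ be a neighborhood of $W$. Let $T$ be a closed subset of one of the faces, which is a neighborhood in that face of $T\cap W$. On a neighborhood of $(i,p)$ in $\mathcal P$ there is a continuous map $(j,q)\mapsto h\in\mathrm{Diff}(E)$, taking $(i,p)$ to $1_E$, such that*

(a) *$h|_W=j$ and $ph=q$, and*

(b) *if $j=i$ on $T\cap W$, then $h$ fixes every $x\in T\cup(E-L)$ at which $q(x)=p(x)$.*

*Proof.* Given $(j,q)$ and $x\in E$, let $C(x)$ be the set of all $z\in E$ such that

1. $p(z)=q(x)$,
2. $z=j(x)$, if $x\in W$,
3. $z\in\partial_hE$, if $x\in\partial_hE$, and
4. $z=x$, if (b) requires $x$ to be fixed.

In any product chart, $C(x)\cap O$ is convex, since it is an intersection of sets each of which is a fiber, a face or a point. We will construct $h$ with $h(x)\in C(x)$ for all $x$, shrinking the neighborhood of $(i,p)$ finitely many times as we go.

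*Step 1: local solutions.* Choose a product chart at each $x_0\in E$. If $x_0\notin W$, make $D$ disjoint from $W$. If $x_0\in W$, arrange that $W\cap D$ is as in Lemma 2.2, that $D\subseteq L$, and that $T\cap D$ is either empty or the zero set of a $[0,1]$-coordinate. For $(j,q)$ near $(i,p)$ we have $j(W\cap D)\subset O$ and $q(D)\subset p(O)$, so we can define $s$ on $D$ by
$$s=\big(u\circ q,\ \ y+\varepsilon(y\circ j-y)\big).$$
This depends continuously on $(j,q)$, and is the inclusion of $D$ at $(i,p)$.

Suppose that one of the $y$-coordinates, say $r$, defines $\partial_hE$. Then $r\circ j-r$ vanishes on $W\cap\{r=0\}$, so $\varepsilon(r\circ j-r)$ vanishes on $\{r=0\}$. Being $C^1$-small, it is at most $r/2$ in absolute value. It follows that $s$ takes values in $O$ and that $s(x)$ satisfies condition 3.

Conditions 1 and 2 are immediate from the formula. At a point $x\in D$ to which condition 4 applies, $q(x)=p(x)$ and the $\varepsilon$-term vanishes. Indeed, either $D$ misses $W$, or else $D\subseteq L$, in which case $x\in T$ and the last assertion of Lemma 2.2 applies. So $s(x)\in C(x)$ for all $x\in D$.

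*Step 2: interpolation.* Select finitely many of these triples $(O_k,D_k,s_k)$, $1\le k\le m$, and smooth functions $\lambda_k\colon E\to[0,1]$ supported in the topological interior of $D_k$, so that the sets $\{\lambda_k=1\}$ cover $Q\cup W$. Put $h_0=1_E$ and
$$h_k=\begin{cases}(1-\lambda_k)\,h_{k-1}+\lambda_k\,s_k&\text{on }D_k,\\ h_{k-1}&\text{elsewhere,}\end{cases}\tag{$*$}$$
where the sum is formed in the coordinates of $O_k$. At $(i,p)$ every $h_k$ is the identity. So by induction, for $(j,q)$ near $(i,p)$ we have $h_{k-1}(D_k)\subset O_k$, and $h_k$ is a well-defined smooth map depending continuously on $(j,q)$.

If $x\notin Q\cup W$, then $h_0(x)\in C(x)$. If $\lambda_k(x)=1$, then $h_k(x)=s_k(x)\in C(x)$. By convexity, once the value at $x$ lies in $C(x)$, it stays there at all later stages. Therefore $h=h_m$ satisfies $h(x)\in C(x)$ for every $x$, which gives (a) and (b).

By conditions 1 and 3, $h$ preserves both faces. It is the identity outside $\bigcup D_k$, so Lemma 2.3 shows that it is a diffeomorphism for $(j,q)$ near $(i,p)$. ∎

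For the bundle $B\to\{\text{point}\}$ the map $q$ plays no role, and we recover the theorem of Palais and Cerf.

**Corollary 3.2.** *Let $A$ be a compact submanifold of $B$, let $K$ be a neighborhood of $A$, and let $S$ be admissible for $A$. Then $\mathrm{Imb}^K(A,B\ \mathrm{rel}\ S)$ admits local $\mathrm{Diff}^K(B\ \mathrm{rel}\ S)$ cross-sections. There is one at the inclusion, denoted by $e$, which takes the inclusion to $1_B$.* ∎

## 4. Projection to the base

In this section and the next, the fiber of $p$ is compact.

**Theorem 4.1.** *Let $K\subseteq B$ be compact, let $S$ be any subset of $\partial B$, and put $T=p^{-1}(S)$. Then $\mathrm{Diff}^K(B\ \mathrm{rel}\ S)$ admits local $\mathrm{Diff}_f^{p^{-1}(K)}(E\ \mathrm{rel}\ T)$ cross-sections, and the projection*
$$\mathrm{Diff}_f^{p^{-1}(K)}(E\ \mathrm{rel}\ T)\longrightarrow\mathrm{Diff}^K(B\ \mathrm{rel}\ S)$$
*is locally trivial.*

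*Proof.* In Lemma 3.1, take $Q=p^{-1}(K)$ and take the sets called $W$, $L$ and $T$ there to be empty. For $g$ near $1_B$, apply it to $q=gp$. The resulting diffeomorphism $h=\chi(g)$ satisfies $ph=gp$, so it is fiber-preserving and covers $g$. By (b), it fixes every point lying over a fixed point of $g$, in particular every point of $T$ or outside $p^{-1}(K)$. So $\chi$ is a cross-section at $1_B$, and Proposition 2.1 applies. ∎

**Corollary 4.2** (Parameterized Isotopy Extension). *Let $Z$ be any space. Let $g_{z,t}\in\mathrm{Diff}^K(B\ \mathrm{rel}\ S)$ depend continuously on $(z,t)\in Z\times[0,1]$. Every continuous family of lifts of the $g_{z,0}$ to $\mathrm{Diff}_f(E\ \mathrm{rel}\ T)$ extends to a continuous family of lifts of the $g_{z,t}$.*

*Proof.* The base in Theorem 4.1 is metrizable, and a bundle over a paracompact Hausdorff space has the homotopy lifting property for all spaces [Sp, §2.7]. Lift $g_{z,t}g_{z,0}^{-1}$ starting at $1_E$, and compose with the given lifts. ∎

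## 5. Restriction to vertical submanifolds

Let $W=p^{-1}(A)$ be a compact vertical submanifold and $L$ a neighborhood of $W$. Let $S$ be admissible for $A$, and put $T=p^{-1}(S)$. Thus $T$ is an arbitrary closed union of fibers in $\partial_vE$ that is a neighborhood there of $T\cap W$.

**Theorem 5.1.**

(i) *$\mathrm{Imb}_f^L(W,E\ \mathrm{rel}\ T)$ admits local $\mathrm{Diff}_f^L(E\ \mathrm{rel}\ T)$ cross-sections.*

(ii) *$\mathrm{Imb}_v(W,E\ \mathrm{rel}\ T)$ admits local $\mathrm{Diff}_v^L(E\ \mathrm{rel}\ T)$ cross-sections.*

*Proof.* Since the fiber is compact, $A$ has a compact neighborhood $K$ with $p^{-1}(K)\subseteq L$. For $j$ near the inclusion, Corollary 3.2 extends $\bar j$ to $g=e(\bar j)\in\mathrm{Diff}^K(B\ \mathrm{rel}\ S)$. Apply Lemma 3.1, with $Q=p^{-1}(K)$, to the pair $(j,gp)$.

We obtain a diffeomorphism $h$, depending continuously on $j$, that extends $j$ and covers $g$. Since $gp=p$ on $T\cup(E-L)$, part (b) shows that $h\in\mathrm{Diff}_f^L(E\ \mathrm{rel}\ T)$. This proves (i). If $j$ is vertical, then $g=1_B$, so $h$ is vertical. This proves (ii). ∎

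Restriction maps are equivariant, so Proposition 2.1 gives the following.

**Corollary 5.2.** *Let $V$ be a vertical submanifold that contains $W$ and has $L$ as a neighborhood. The restriction maps*

(i) *from $\mathrm{Diff}_f^L(E\ \mathrm{rel}\ T)$ and from $\mathrm{Imb}_f^L(V,E\ \mathrm{rel}\ T)$ to $\mathrm{Imb}_f^L(W,E\ \mathrm{rel}\ T)$, and*

(ii) *from $\mathrm{Diff}_v^L(E\ \mathrm{rel}\ T)$ and from $\mathrm{Imb}_v(V,E\ \mathrm{rel}\ T)$ to $\mathrm{Imb}_v(W,E\ \mathrm{rel}\ T)$*

*are locally trivial.* ∎

**Theorem 5.3.** *For a compact neighborhood $K$ of $A$, each map in the commutative square*
$$\begin{array}{ccc}\mathrm{Diff}_f^{p^{-1}(K)}(E\ \mathrm{rel}\ T)&\longrightarrow&\mathrm{Imb}_f^{p^{-1}(K)}(W,E\ \mathrm{rel}\ T)\\ \downarrow&&\downarrow\\ \mathrm{Diff}^K(B\ \mathrm{rel}\ S)&\longrightarrow&\mathrm{Imb}^K(A,B\ \mathrm{rel}\ S)\end{array}$$
*is locally trivial.*

*Proof.* The group at the upper left acts on all four spaces, and the maps are equivariant. By Theorems 4.1 and 5.1, the lower left and upper right spaces admit local cross-sections for this group. For the lower right space, compose $e$ with the cross-section $\chi$ of Theorem 4.1. Now apply Proposition 2.1. ∎

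## 6. Singular fiberings

Let $G$ and $H$ be groups of diffeomorphisms acting properly discontinuously on connected manifolds $E$ and $B$, with compact quotient orbifolds $\Sigma$ and $\mathcal O$. In the terminology of [KM], a surjection $\rho\colon\Sigma\to\mathcal O$ is a *singular fibering* if it is covered by a bundle projection $p\colon E\to B$, and the fibers of $\rho$ and $p$ are path-connected. The fiber of $p$ may now be noncompact.

For $\gamma\in G$, the map $p\gamma$ takes each fiber of $p$ to a connected subset of an $H$-orbit, hence to a point. So $\gamma$ induces a covering transformation of $B\to\mathcal O$, and we have a homomorphism $G\to H$. Since the fibers of $\rho$ are connected, $G$ is transitive on each $H$-orbit in $B$. Taking an orbit on which $H$ acts freely, we see that $G\to H$ is onto.

Convex conditions survive averaging, so the Lifting Lemma has an equivariant form.

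**Lemma 6.1.** *Let a group $G$ act on a bundle $p\colon E\to B$, properly discontinuously and with compact quotient on $E$. Take $Q=E$, let $W$ be straight but possibly noncompact, and let $W$, $L$ and $T$ be invariant. Then Lemma 3.1 holds for equivariant pairs $(j,q)$, with $h$ equivariant.*

*Proof.* We now have $C(\gamma x)=\gamma C(x)$. Step 1 is local, and provides a chart $z=(u,y)$ and a local solution $s\colon D\to O$ at each $x_0$. Let $\Gamma$ be the finite stabilizer of $x_0$, and let $d_\gamma$ be the matrix of the differential of $\gamma\in\Gamma$ at $x_0$. Following Bochner [B], put
$$z'=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}d_\gamma^{-1}\,(z\circ\gamma).$$
Then $z'$ has the same differential as $z$ at $x_0$, and $z'\circ\gamma=d_\gamma z'$. Both $\gamma$ and $d_\gamma$ permute the fibers and preserve the faces. Hence the first block of $z'$ factors through $p$, and each boundary coordinate of $z'$ is nonnegative and vanishes on its face. So $z'$ is a chart near $x_0$ in which $\Gamma$ acts linearly, and in which fibers and faces are still level sets of coordinates.

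Let $O'\subset D$ be the part of this chart inside a small $\Gamma$-invariant ball, chosen so that $\gamma O'\cap O'=\emptyset$ for $\gamma\notin\Gamma$. Let $D'\subset O'$ correspond to a smaller concentric closed ball. Each $C(x)\cap O'$ is convex. For $(j,q)$ near $(i,p)$, the average
$$s'=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma^{-1}s\gamma\colon D'\to O'$$
is therefore a $\Gamma$-equivariant map with $s'(x)\in C(x)$.

Carry out Step 2 with finitely many triples $(O'_k,D'_k,s'_k)$ and with functions $\lambda_k$ invariant under the respective stabilizers, chosen so that the translates of the sets $\{\lambda_k=1\}$ cover $E$. At stage $k$, use $(*)$ on $D'_k$ and extend by equivariance to its translates. The distinct translates are disjoint and locally finite, so $h_k$ is smooth and equivariant. As before, the final map $h$ depends continuously on $(j,q)$ and satisfies $h(x)\in C(x)$ everywhere.

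It remains to see that $h$ is a diffeomorphism. Choose a compact set $F$ with $GF=E$ and a compact neighborhood $F'$ of $F$. We may assume that $h(F)\subseteq F'$, and that $dh$ is invertible on $F$, hence everywhere. For any compact set $Y$, the preimage $h^{-1}(Y)$ lies in the union $Y^*$ of the finitely many $\gamma F$ for which $\gamma F'$ meets $Y$. So $h$ is proper. Moreover, two points with the same image can be translated together into $(F')^*$, which is compact and independent of $h$. The argument of Lemma 2.3 now applies. ∎

We recall the mapping spaces used in [KM]. A map $j$ from an invariant subset of $E$ to $E$ is *weakly equivariant* if there is an automorphism $\alpha$ of $G$ with $j\gamma=\alpha(\gamma)j$ for all $\gamma$. The same definition applies to $H$ and $B$. A vertical suborbifold of $\Sigma$ has the form $W/G$, where $W=p^{-1}(A)$ for an $H$-invariant submanifold $A$ that is closed as a subset of $B$. The spaces $\mathrm{Diff}(\mathcal O)$ and $\mathrm{Imb}(A/H,\mathcal O)$ consist of weakly equivariant maps modulo $H$. The spaces $\mathrm{Diff}_f(\Sigma)$ and $\mathrm{Imb}_f(W/G,\Sigma)$ consist of weakly equivariant fiber-preserving maps covering these, modulo $G$. The conditions "vertical" and "rel" refer to the induced maps of the quotients.

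The next lemma passes from these spaces to equivariant maps.

**Lemma 6.2.** *Let $W$ be as above and nonempty, possibly all of $E$. Among the weakly equivariant imbeddings of $W$, the inclusion $i$ has an open neighborhood $U$ such that*

(a) *the elements of $U$ are equivariant, and $U$ maps homeomorphically onto an open subset of the quotient by $G$, and*

(b) *if $j\in U$ and $j(x)\in Gx$, then $j(x)=x$.*

*The same holds for $A\subseteq B$ and the group $H$.*

*Proof.* Let $N$ be the finite subgroup that fixes $W$ pointwise. Fix $\gamma\in G$. If $j$ and $j'$ are near enough to $i$ and $j\gamma=\delta j'$ with $\delta\in G$, then $\delta\in\gamma N$. Indeed, evaluating at one point of $W$ leaves only finitely many candidates for $\delta$. A candidate outside $\gamma N$ differs from $\gamma$ at some point of $W$, and evaluating there excludes it.

The group $G$ is finitely generated, since it acts properly discontinuously and cocompactly on a connected manifold. Apply the observation, with $j'=j$ and $\delta=\alpha(\gamma)$, to the elements of $N$ and to a finite generating set. We find that $\alpha(N)=N$, so $N$ fixes $j(W)$ pointwise. Then $j\gamma=\alpha(\gamma)j=\gamma j$ for each generator, so $j$ is equivariant. The case $\gamma=1$ now shows that the quotient map is injective near $i$. It is also open, and (a) follows.

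For (b), we may translate $x$ into one of the finitely many sets $D'$ used in Lemma 6.1. For $j$ near $i$ we have $j(x)\in O'$, so $j(x)=\gamma x$ with $\gamma\in\Gamma$. Put $n=|\Gamma|$ and use a $\Gamma$-invariant norm in the chart. For $j$ near $i$, the equivariant map $v=j-i$ on $W\cap D'$ has Lipschitz constant at most $1/n$. So $w=v(x)=\gamma x-x$ satisfies
$$|\gamma w-w|=|v(\gamma x)-v(x)|\le|w|/n .$$
Since $\sum_{k=0}^{n-1}\gamma^kw=\gamma^nx-x=0$, we obtain
$$n|w|\le\sum_{k=0}^{n-1}|w-\gamma^kw|\le\frac{n-1}2\,|w|,$$
and $w=0$. The argument for $H$ is the same, using the bundle $B\to\{\text{point}\}$. ∎

**Theorem 6.3.** *Theorems 4.1, 5.1 and 5.3 and Corollary 5.2 hold for a singular fibering $\rho\colon\Sigma\to\mathcal O$ and its vertical suborbifolds, with $K=\mathcal O$ and $L=\Sigma$.*

*Proof.* Again it suffices to construct cross-sections at the identity or at an inclusion. By Lemma 6.2(a), each nearby map has an equivariant representative near the identity or inclusion upstairs, and this representative varies continuously. By Lemma 6.2(b), it fixes the points of its domain that lie over $S$ or $T$. Applied to $\bar j$, the same statement shows that the representative $j$ of a vertical imbedding is vertical. Here $\bar j$ is $H$-equivariant because $G\to H$ is onto.

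Now repeat the proofs of Sections 4 and 5 with Lemma 6.1 in place of Lemma 3.1. Applied to $H$ acting on $B\to\{\text{point}\}$, it extends an equivariant imbedding of $A$ to an equivariant diffeomorphism $g$ of $B$. Applied to $G$ acting on $p$, with $q=gp$, it lifts an equivariant $g$ to an equivariant diffeomorphism $h$, which extends $j$ when $j$ is given. These diffeomorphisms descend to $\mathcal O$ and $\Sigma$ and give the required cross-sections. ∎
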